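\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\BC}{BC}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}

\begin{document}

\title[A Lefschetz principle for selfless spaces]{A Lefschetz principle for selfless W$^*$-probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

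\begin{abstract}
Ando and Goldbring proved that the selfless W$^*$-probability spaces form a $\forall\exists$-axiomatizable class. We show that one explicit $\forall\exists$-sentence axiomatizes its nontrivial members, and we determine its existentially closed models of every type, together with their complete theories, in terms of II$_1$ factors. Let $R_\lambda$, $0\le\lambda\le1$, run from the hyperfinite II$_1$ factor through the Powers factors to the Araki--Woods factor. We prove that $(\Th(P),\lambda)\mapsto\Th(P\otimes R_\lambda)$ is a well-defined homeomorphism onto its image, where $P$ ranges over the McDuff II$_1$ factors. The separable existentially closed spaces of type $\lambda$ are exactly the $P\otimes R_\lambda$ with $P$ an existentially closed II$_1$ factor. This yields a Lefschetz principle at every $\lambda\in[0,1]$. In particular, every existentially closed III$_1$ factor is pseudo-periodic, which answers a question of Ando and Goldbring.
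\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \textbf{W$^*$-probability space} $(M,\varphi)$ is a von Neumann algebra with a faithful normal state. It is \textbf{selfless} if it is existentially closed in the free product of two copies of itself. This notion is due to Robert \cite{Ro} and has its origin in work of Popa \cite{Po}. Houdayer and Marrakchi \cite{HM25} connected it with Connes' bicentralizer. Building on their work, Ando and Goldbring \cite{AG} proved that the selfless spaces form a $\forall\exists$-axiomatizable class, and deduced the same for the III$_1$ factors with trivial bicentralizer.

Houdayer and Marrakchi have since shown that every III$_1$ factor has trivial bicentralizer \cite[Theorem C]{HM26}. Together with \cite{AG} and a result of Okayasu \cite{Ok}, this sorts the selfless spaces other than $\C$ by a parameter $\lambda\in[0,1]$, which we call the \textbf{type}. Those of type $0$ are the II$_1$ factors with their traces. Those of type $\lambda\in(0,1)$ are the III$_\lambda$ factors with a state of period $2\pi/|\log\lambda|$. Those of type $1$ are the III$_1$ factors with any faithful normal state. This paper is about the first-order theories of these spaces and how they depend on $\lambda$.

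We begin with the axioms. The $\forall\exists$-axiomatizability in \cite{AG} is obtained from closure properties, and the concrete axioms given there form an infinite $\forall\exists\forall$-scheme. Arulseelan's recent axioms for III$_1$ factors are also $\forall\exists\forall$, and he points out the lack of a natural $\forall\exists$-axiomatization \cite[Subsection 2.1]{Ar}.

\begin{thm*}[Theorem \ref{oneaxiom}]
The selfless W$^*$-probability spaces other than $\C$ are axiomatized by a single explicit $\forall\exists$-sentence with one universally quantified variable. So are the III$_1$ factors.
\end{thm*}

Our main results concern complete theories. Let $R_0=R$ be the hyperfinite II$_1$ factor, let $R_\lambda$ be the Powers factor with its product state for $0<\lambda<1$, and let $R_1$ be the Araki--Woods factor of type III$_1$. If $P$ is a II$_1$ factor, then $P\otimes R_\lambda$ is selfless of type $\lambda$. As $R_\lambda$ absorbs $R$, nothing is lost by taking $P$ to be McDuff. Write $\mathfrak M$ for the compact space of complete theories of McDuff II$_1$ factors.

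\begin{thm*}[Theorem \ref{homeo}]
For separable McDuff II$_1$ factors $P,P'$ and $\lambda,\lambda'\in[0,1]$, we have
\[
P\otimes R_\lambda\equiv P'\otimes R_{\lambda'}\iff P\equiv P'\text{ and }\lambda=\lambda'.
\]
Moreover, $(\Th(P),\lambda)\mapsto\Th(P\otimes R_\lambda)$ is a homeomorphism from $\mathfrak M\times[0,1]$ onto a closed set of theories of selfless spaces.
\end{thm*}

The separable III$_1$ factors of the form $P\otimes R_1$ are exactly those which absorb $R_1$ and whose modular automorphisms are approximately inner (Proposition \ref{split}). With \cite{BCI}, the theorem gives continuum many theories of such factors. This settles the case of full asymptotic ratio set in \cite[Question 4.11]{Ar}.

The theorem covers all existentially closed (e.c.) models. Let $\cC_0$ be the class of tracial spaces and $\cC_1$ the class of all W$^*$-probability spaces. For $0<\lambda<1$, let $\cC_\lambda$ consist of those whose modular flow is trivial at time $2\pi/|\log\lambda|$. Goldbring and Houdayer \cite{GH} showed that separable e.c.\ members of $\cC_1$ are III$_1$ factors absorbing $R_1$. We classify them in terms of their tracial counterparts.

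\begin{thm*}[Theorem \ref{ec}]
Let $\lambda\in[0,1]$. A separable $(M,\varphi)\in\cC_\lambda$ is e.c.\ in $\cC_\lambda$ if and only if $M\cong P\otimes R_\lambda$ for an e.c.\ II$_1$ factor $P$. The factor $P$ is unique up to isomorphism.
\end{thm*}

Ando and Goldbring call a III$_1$ factor \textbf{pseudo-periodic} if it is elementarily equivalent to an ultraproduct of III$_{\lambda_i}$ factors with $0<\lambda_i<1$. By analogy with the Lefschetz principle for algebraically closed fields, they ask whether every e.c.\ III$_1$ factor is pseudo-periodic \cite[Subsection 4.3]{AG}. The two preceding theorems give a positive answer. As for fields, the approximating structures can be taken to be e.c.\ themselves. The principle also holds at every point of $[0,1]$.

\begin{thm*}[Corollary \ref{lefschetz}]
For every sentence $\theta$, the supremum of $\theta$ over the e.c.\ members of $\cC_\lambda$ is a continuous function of $\lambda\in[0,1]$. If $\lambda_n\to\lambda$, then every e.c.\ member of $\cC_\lambda$ is elementarily equivalent to an ultraproduct of e.c.\ members of the classes $\cC_{\lambda_n}$.
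\end{thm*}

We do not treat the corresponding questions for arbitrary III$_1$ factors \cite[Questions 4.26 and 4.27]{AG}. In that generality we prove the Lefschetz principle only for $\exists\forall$-sentences (Corollary \ref{EA}).

Section \ref{prelim} collects background and Section \ref{axioms} gives the axioms. Section \ref{theories} contains the main argument. Up to an error that is uniform in $P$ and $\lambda$, a totally bounded element of $P\otimes R_\lambda$ lies in a II$_1$ tensor factor on which the state has bounded density, and this allows us to run a back-and-forth argument with tracial types. Section \ref{ecsection} deals with e.c.\ spaces. Its main outside input is the classification of Rohlin flows by Masuda and Tomatsu \cite{MT}. In the proofs, the solution of the bicentralizer problem is used only in the second part of Theorem \ref{oneaxiom}.

\section{Preliminaries}\label{prelim}

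\subsection{W$^*$-probability spaces as structures}

Embeddings of W$^*$-probability spaces preserve the state and have a state-preserving conditional expectation onto their range. Tensor products are von Neumann algebraic and carry the product state. Separable means having separable predual. We write $\sigma^\varphi$ for the modular flow, $M_\varphi$ for the centralizer, and $\|x\|_\varphi=\varphi(x^*x)^{1/2}$.

We use the language of \cite{AGHS}. Its sort $S_K$ consists of the \textbf{totally $K$-bounded} elements: those $a$ with $\|a\|\le K$ such that $\|ba\|_\varphi\le K\|b\|_\varphi$ and $\|ba^*\|_\varphi\le K\|b\|_\varphi$ for all $b$. The metric comes from the norm $\|x\|_\varphi^\#=(\frac12\|x\|_\varphi^2+\frac12\|x^*\|_\varphi^2)^{1/2}$. The following can be found in \cite[Section 2]{AG}, \cite[Section 4]{AH} and \cite[Subsection 1.1]{Ar}.

\begin{fact}\label{basic}\leavevmode
\begin{enumerate}
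\item The model-theoretic ultraproduct is the Ocneanu ultraproduct. Its sorts and its modular flow are computed coordinatewise.
\item If $(N,\psi)\subseteq(M,\varphi)$, then $S_K(N)=N\cap S_K(M)$, and the conditional expectation maps $S_K(M)$ into $S_K(N)$.
\item Contractions in $M_\varphi$ belong to $S_1$, and unitaries in $S_1$ belong to $M_\varphi$.
\item Let $M$ be a III$_1$ factor and $\cU$ a nonprincipal ultrafilter on $\N$. All faithful normal states on $M^\cU$ are unitarily conjugate, and their centralizers are II$_1$ factors. Thus $\Th(M,\varphi)$ does not depend on $\varphi$.
\item An ultraproduct of III$_{\lambda_i}$ factors with $\lim_\cU\lambda_i=1$ is a III$_1$ factor.
\end{enumerate}
\end{fact}

If $y\in S_K$, then $\|\Delta_\varphi^{\pm1/2}y\xi_\varphi\|\le K$. Since $|e^{it\omega}-1|\le|t|\,|e^{\omega/2}-e^{-\omega/2}|$ for real $t$ and $\omega$, the spectral theorem gives
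\begin{equation}\label{lipschitz}
\|\sigma_t^\varphi(y)-y\|_\varphi\le2K|t|\qquad(y\in S_K).
\end{equation}

The \textbf{bicentralizer} can be described as $\BC(M,\varphi)=(M^\cU_{\varphi^\cU})'\cap M$, where $\cU$ is any nonprincipal ultrafilter on $\N$ \cite[Proposition 3.3]{HI}. The next fact combines \cite[Proposition 4.14 and Theorem 4.21]{AG} with Okayasu's result \cite{Ok}, as stated in \cite[Fact 2.4]{AG}.

\begin{fact}\label{selfless}
A W$^*$-probability space other than $\C$ is selfless if and only if it is diffuse and has trivial bicentralizer. A space with trivial bicentralizer is a finite factor with its trace, or a III$_\lambda$ factor belonging to $\cC_\lambda$ for some $\lambda\in(0,1]$.
\end{fact}

\subsection{Periodic states and the factors $R_\lambda$}

We call the members of $\cC_\lambda$, and their states, \textbf{$\lambda$-periodic}. Each $\cC_\lambda$ is closed under substructures, ultraproducts, tensor products and free products. For $0<\lambda<1$, the centralizer of a $\lambda$-periodic state on a III$_\lambda$ factor is a II$_1$ factor \cite[Th\'eor\`eme 4.2.6]{Co73}.

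For $0<\lambda<1$, let $(R_\lambda,\varphi_\lambda)=(M_2,\omega_\lambda)^{\otimes\N}$, where the eigenvalues of $\omega_\lambda$ have ratio $\lambda$. Put $(R_0,\varphi_0)=(R,\tau)$ and
\[
(R_1,\varphi_1)=\bigotimes_{j\ge1}(R_{\kappa_j},\varphi_{\kappa_j}),\qquad\kappa_j=\exp(-2^{-j}).
\]
The asymptotic ratio set of $R_1$ is $[0,\infty)$, so $R_1$ is the Araki--Woods factor usually denoted $R_\infty$ \cite{AW}. The next two lemmas are standard.

\begin{lem}\label{periodic}
Let $0<\lambda<1$.
\begin{enumerate}
\item If $P$ is a separable McDuff II$_1$ factor and $\varphi$ is a $\lambda$-periodic state on $P\otimes R_\lambda$, then $(P\otimes R_\lambda,\varphi)\cong(P\otimes R_\lambda,\tau\otimes\varphi_\lambda)$.
\item If $(B,\rho)$ is a separable injective $\lambda$-periodic factor, then $(B,\rho)\otimes(R_\lambda,\varphi_\lambda)\cong(R_\lambda,\varphi_\lambda)$.
\end{enumerate}
\end{lem}

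\begin{proof}
(1) Put $\chi=\tau\otimes\varphi_\lambda$ and $T=2\pi/|\log\lambda|$. The unitary $(D\varphi:D\chi)_T$ is a scalar, so $(D(s\varphi):D\chi)_T=1$ for some $s\in(\lambda,1]$. The balanced functional $s\varphi\oplus\chi$ on $M_2(P\otimes R_\lambda)$ is then $\lambda$-periodic, and its centralizer is a II$_1$ factor. In this centralizer, $e_{11}$ is equivalent to $pe_{22}$, where $p\in P$ is a projection of trace $s$. Hence $(P\otimes R_\lambda,\varphi)\cong(pPp,\tau)\otimes(R_\lambda,\varphi_\lambda)$. Finally, $pPp\cong P$ because $P$ is McDuff.

(2) Both sides are injective III$_\lambda$ factors with $\lambda$-periodic states. By \cite{Co76}, both algebras are isomorphic to $R\otimes R_\lambda$, so (1) applies.
\end{proof}

\begin{lem}\label{conjugate}
Let $(G,\rho)$ be finite-dimensional and suppose that $M_\varphi$ is a II$_1$ factor. Any two embeddings $\iota,\iota':(G,\rho)\hookrightarrow(M,\varphi)$ are conjugate by a unitary in $M_\varphi$.
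\end{lem}

\begin{proof}
Take matrix units $e^r_{ij}$ for $G$ that diagonalize $\rho$. The projections $\iota(e^r_{11})$ and $\iota'(e^r_{11})$ lie in $M_\varphi$ and have equal trace. Choose partial isometries $v_r\in M_\varphi$ from the former to the latter. Then $\sum_{r,i}\iota'(e^r_{i1})v_r\iota(e^r_{1i})$ is a $\sigma^\varphi$-invariant unitary conjugating $\iota$ to $\iota'$.
\end{proof}

\subsection{McDuff factors}

Being a McDuff II$_1$ factor is axiomatizable \cite{FHS}, so $\mathfrak M$ is compact and metrizable. Every separable e.c.\ tracial von Neumann algebra is a McDuff II$_1$ factor; see \cite{FGHS}. By the \textbf{tracial type} of a tuple we mean its complete type in the language of tracial von Neumann algebras.

\begin{lem}\label{mcduff}
Let $\cQ=\prod_\cU Q_i$ and $\cQ'=\prod_\cU Q_i'$ be tracial ultraproducts of separable McDuff II$_1$ factors.
\begin{enumerate}
\item The inclusion $\cQ\subseteq\prod_\cU(Q_i\otimes R)$ is elementary.
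\item If tuples $a$ from $\cQ$ and $a'$ from $\cQ'$ have the same tracial type and $k\in R$, then $(a,k)$ in $\prod_\cU(Q_i\otimes R)$ and $(a',k)$ in $\prod_\cU(Q_i'\otimes R)$ have the same tracial type.
\end{enumerate}
\end{lem}

\begin{proof}
The first factor embedding $R\to R\otimes R$ is a pointwise $\|\cdot\|_2$-limit of isomorphisms. Hence so is $Q_i\to Q_i\otimes R$, which is therefore elementary. This gives (1).

For (2), we may assume by approximation that $k$ lies in a unital matrix subalgebra $M_n\subseteq R$. By the Keisler--Shelah theorem, $(\cQ,a)$ and $(\cQ',a')$ have isomorphic ultrapowers. Thus $(\cQ\otimes M_n,a,k)\equiv(\cQ'\otimes M_n,a',k)$. Now apply (1) to the factors $Q_i\otimes M_n$ and $Q_i'\otimes M_n$, using $M_n'\cap R\cong R$.
\end{proof}

\section{One axiom for selflessness}\label{axioms}

Consider the following quantifier-free formulae, in which all variables have sort $S_1$:
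\begin{align*}
D(x,u)&=\max\bigl\{1-\varphi(u^*u),\ \bigl|\varphi(x^*u^*xu)-|\varphi(x)|^2\bigr|\bigr\},\\
H(p)&=\max\bigl\{\|p-p^*p\|_\varphi,\ |\varphi(p)-1/\sqrt2|\bigr\},\\
V_n(w)&=\max\bigl\{\|w^*w-1/n\|_\varphi,\ |\varphi(ww^*)-1/n^2|\bigr\}.
\end{align*}
The use of the sort $S_1$ to detect eigenoperators without a further quantifier is adapted from \cite[Lemma 2.6]{Ar}.

\begin{thm}\label{oneaxiom}
Let $(M,\varphi)$ be a W$^*$-probability space.
\begin{enumerate}
\item $(M,\varphi)$ is selfless and different from $\C$ if and only if it satisfies
\[
\sup_x\inf_{u,p}\max\{D(x,u),H(p)\}=0.
\]
\item $M$ is a III$_1$ factor if and only if $(M,\varphi)$ satisfies
\[
\sup_x\inf_{u,w,w'}\max\{D(x,u),V_2(w),V_3(w')\}=0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Fix a nonprincipal ultrafilter $\cU$ on $\N$ and write $\psi=\varphi^\cU$. Infima are attained in $M^\cU$ by saturation.

Suppose first that $\sup_x\inf_uD(x,u)=0$. Given $x\in S_1\cap\BC(M,\varphi)$, take $u\in S_1(M^\cU)$ with $D(x,u)=0$. Then $u^*u=1$, and $1=\|u^*u\|_\psi\le\|u^*\|_\psi$ forces $uu^*=1$. So $u$ is in the centralizer and commutes with $x$. It follows that $\varphi(x^*x)=|\varphi(x)|^2$, that is, $x\in\C$. The bicentralizer is globally $\sigma^\varphi$-invariant, hence generated by its totally bounded elements. It is therefore trivial.

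Suppose next that $(M,\varphi)$ is selfless and $M\ne\C$. In each case of Fact \ref{selfless}, the centralizer of $\psi$ is a II$_1$ factor. It thus contains a zero of $H$ and a unitary $u$ with $\psi(u)=0$. The inclusion $M\subseteq M*M^\cU$ is existential, since $M*M^\cU\subseteq(M*M)^\cU$ by \cite[Lemma 4.3]{AG}. With $u$ placed in the second free factor, freeness gives $D(x,u)=0$ for all $x\in S_1(M)$. So the condition in (1) holds.

Conversely, that condition implies that the bicentralizer is trivial. It also rules out tracial matrix algebras, in which $H$ has no zero and $S_1$ is compact. Fact \ref{selfless} now completes the proof of (1).

For (2), let $M$ be a III$_1$ factor. It is selfless by \cite[Theorem C]{HM26} and Fact \ref{selfless}, so we only need zeros of $V_n$ in $M^\cU$. Take a projection $e$ in the centralizer with $\psi(e)=1/n$ and an isometry $v$ with $vv^*=e$. By Fact \ref{basic}(4), after multiplying $v$ on the right by a unitary we have $n\psi(v\,\cdot\,v^*)=\psi$. For $y\ge0$ we then have $\psi(v^*yv)=n\psi(eye)\le n\psi(y)$. Hence $v/\sqrt n$ belongs to $S_1$, and it is a zero of $V_n$.

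Conversely, let $w\in S_1(M^\cU)$ be a zero of $V_n$ and put $v=\sqrt n\,w$. Then $v$ is an isometry, and $n\psi-\psi(v^*\,\cdot\,v)$ is a positive functional vanishing at $vv^*$. By Cauchy--Schwarz it vanishes on $vM^\cU$, so $n\psi(vy)=\psi(yv)$ for all $y$. Thus $\sigma^\psi_t(v)=n^{-it}v$. If this happens for $n=2$ and for $n=3$, then $\sigma_T^\varphi\ne\id$ for all $T>0$. As the bicentralizer is trivial, Fact \ref{selfless} shows that $M$ is a III$_1$ factor.
\end{proof}

\section{The theory of $P\otimes R_\lambda$}\label{theories}

\subsection{Localizing in a finite tensor factor}

Fix a trace-preserving copy of $L^\infty[0,1]$ in $R$. For $\mu\in(0,1)$ and $L>0$, put
\[
m=\lceil L/|\log\mu|\rceil,\qquad c=\frac1m\sum_{r=0}^{m-1}\mu^{-r}.
\]
Let $k_{\mu,L}\in L^\infty[0,1]$ be the nonincreasing function which, for $0\le r<m$, takes the value $c\mu^r$ on an interval of length $(mc\mu^r)^{-1}$. Put $k_{0,L}=1$. We have $\tau(k_{\mu,L})=1$ and $\|\log k_{\mu,L}\|\le L$, and
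\[
B(\mu,L):=(R,\tau(k_{\mu,L}\,\cdot\,))
\]
is $\mu$-periodic. Under its state, $\log k_{\mu,L}$ is uniformly distributed on an arithmetic progression with $m$ terms and step $|\log\mu|$.

Call $L$ \textbf{admissible} for $\lambda\in[0,1]$ if $\lambda\in\{0,1\}$ or $L\notin|\log\lambda|\,\Z$. In that case,
\begin{equation}\label{klimit}
k_{\lambda,L}=\lim_{\mu\to\lambda}k_{\mu,L}\quad\text{in }\|\cdot\|_2,
\end{equation}
where for $\lambda=1$ this defines the left side. Indeed, if $\lambda<1$, then $m$ is eventually constant. If $\lambda=1$, then the uniform distributions above converge to the uniform distribution on an interval of length $L$, whose position is fixed by the normalization. For uniformly bounded monotone functions, convergence in distribution implies convergence in $\|\cdot\|_2$.

Let $A$ be a W$^*$-probability space and let $\psi$ be the product state on $A\otimes R_\lambda$. For $y\in A\otimes R_\lambda$, let $\nu_y$ be the positive measure on $\mathbb R$ determined by
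\[
\psi\bigl(y^*(\id\otimes\sigma_t^{\varphi_\lambda})(y)\bigr)=\int e^{it\omega}\,d\nu_y(\omega).
\]
The following lemma is in the spirit of Haagerup's reduction method \cite{HJX}. What matters for us is that the finite algebra is a tensor factor, and that its density is prescribed in advance.

\begin{lem}\label{localize}
Let $\lambda\in[0,1]$, let $L,\eta>0$, and let $Y\subseteq A\otimes R_\lambda$ be finite. There are $\mu\in[0,1)$ with $|\mu-\lambda|<\eta$ and a state-preserving isomorphism $R_\lambda\cong B(\mu,L)\otimes R_\lambda$ such that the conditional expectation $E$ onto $A\otimes B(\mu,L)$ satisfies
\[
\|y-E(y)\|_\psi\le\eta+\Bigl(\int\min\{1,|\omega|/L\}\,d\nu_y(\omega)\Bigr)^{1/2}\qquad(y\in Y).
\]
\end{lem}

\begin{proof}
Suppose first that $0<\lambda<1$. Take $\mu=\lambda$, with $m$ and $c$ as above. Write $R_\lambda=F\otimes F^c$, where $F$ is the product of the first $d$ matrix factors. Choose $d$ so large that each $y\in Y$ is within $\eta$ of its expectation $y'$ onto $A\otimes F$. This expectation commutes with $\id\otimes\sigma^{\varphi_\lambda}$, so $\nu_{y'}\le\nu_y$.

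The density matrix of $F$ is proportional to $\sum_{j\in\Z}\lambda^jq_j$, where the $q_j$ are orthogonal projections with sum $1$, almost all zero. Choose projections $e_0,\dots,e_{m-1}$ of trace $1/m$ and sum $1$ in the centralizer of $F^c$. For $0\le s<m$ and $l\in\Z$, put
\[
z_{s,l}=\sum_{r=0}^{m-1}q_{s+lm+r}\otimes e_s,\qquad G=\bigoplus_{s,l}z_{s,l}(F\otimes\C e_s)z_{s,l}.
\]
Thus we cut $\Z$ into blocks of length $m$, with a uniformly random offset $s$. The algebra $G$ is unital, finite-dimensional and invariant under the modular flow.

The elements $q_jy'q_{j'}\otimes e_s$ are pairwise orthogonal. The proportion of offsets for which $j$ and $j'$ fall in different blocks is $\min\{1,|j-j'|/m\}$. Since $q_jy'q_{j'}$ has frequency $(j-j')\log\lambda$ and $m|\log\lambda|\ge L$, we obtain
\begin{align*}
\Bigl\|y'-\sum_{s,l}z_{s,l}y'z_{s,l}\Bigr\|_\psi^2
&=\sum_{j,j'}\min\{1,|j-j'|/m\}\,\|q_jy'q_{j'}\|_\psi^2\\
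&\le\int\min\{1,|\omega|/L\}\,d\nu_y(\omega).
\end{align*}
It therefore suffices to find a factorization in which $B(\lambda,L)$ contains $G$.

For $0\le r<m$, the projection $p_r=\sum_{s,l}q_{s+lm+r}\otimes e_s\in G$ satisfies $\varphi_\lambda(p_r)=1/m$. Put $k=\sum_rc\lambda^rp_r$. On each summand of $G$, the density of $\varphi_\lambda$ is proportional to $k$. So $\varphi_\lambda(k^{-1}\,\cdot\,)$ is a tracial state on $G$, and it gives $p_r$ the mass $(mc\lambda^r)^{-1}$. Embed $G$ with this trace into $R$. After a unitary conjugation, $k$ is sent to $k_{\lambda,L}$. This is an embedding of W$^*$-probability spaces $(G,\varphi_\lambda|_G)\hookrightarrow B(\lambda,L)$.

By Lemma \ref{periodic}(2), there is a state-preserving isomorphism $B(\lambda,L)\otimes R_\lambda\to R_\lambda$. By Lemma \ref{conjugate}, we can compose it with a state-preserving inner automorphism so that it restricts to the original inclusion of $G$. This proves the lemma for $0<\lambda<1$.

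For $\lambda=1$, put $C_j=R_{\kappa_1}\otimes\dots\otimes R_{\kappa_j}$. By Lemma \ref{periodic}(2), this W$^*$-probability space is isomorphic to $R_{\kappa_j}$. Take $j$ so large that $1-\kappa_j<\eta$ and each $y\in Y$ is within $\eta/2$ of its expectation onto $A\otimes C_j$. Apply the previous case to these expectations, with $\eta/2$ in place of $\eta$. We obtain $C_j\cong B(\kappa_j,L)\otimes C_j$, and hence $R_1\cong B(\kappa_j,L)\otimes R_1$, with the required estimate.

For $\lambda=0$, take $\mu=0$ and an isomorphism $R\cong R\otimes R$ which carries a sufficiently large matrix subalgebra into the first factor.
\end{proof}

\subsection{Charts}\label{charts}

Let $\cU$ be a countably incomplete ultrafilter on a set $I$, and fix $\eta_i>0$ with $\lim_\cU\eta_i=0$. Let $P_i$ be separable McDuff II$_1$ factors and let $\lambda_i\in[0,1]$. Put
\[
\lambda=\lim_\cU\lambda_i,\qquad(\cM,\psi)=\prod_\cU(P_i\otimes R_{\lambda_i},\psi_i),\qquad\psi_i=\tau\otimes\varphi_{\lambda_i}.
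\]

\begin{defn}
A \textbf{chart} for $\cM$ is a family of state-preserving isomorphisms
\[
P_i\otimes R_{\lambda_i}\cong(Q_i,\tau(h_i\,\cdot\,))\otimes R_{\lambda_i},
\]
where $Q_i$ is a separable McDuff II$_1$ factor, $h_i\in Q_i$ is positive and invertible, and $\sup_i\|\log h_i\|<\infty$. We denote the chart by $(\cQ,h)$, where $\cQ=\prod_\cU Q_i$ is the tracial ultraproduct and $h=(h_i)_\cU$.
\end{defn}

A chart gives an inclusion of W$^*$-probability spaces $(\cQ,\tau(h\,\cdot\,))\subseteq(\cM,\psi)$. The \textbf{initial chart} is $(\prod_\cU P_i,1)$.

Given a chart, split the remaining factors as $R_{\lambda_i}\cong B(\mu_i,L_i)\otimes R_{\lambda_i}$, where $(L_i)$ is bounded and $|\mu_i-\lambda_i|<\eta_i$. Such splittings exist by Lemma \ref{localize}. They produce a new chart $(\widetilde\cQ,\tilde h)$, which we call a \textbf{refinement}, with
\[
\widetilde Q_i=Q_i\otimes R,\qquad\tilde h_i=h_i\otimes k_{\mu_i,L_i}.
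\]
If all $L_i$ equal a number $L$ admissible for $\lambda$, we speak of an \textbf{$L$-refinement}. In this case $\tilde h=h\otimes k_{\lambda,L}$, by \eqref{klimit}.

\begin{lem}\label{refine}
Let $(\cQ,h)$ be a chart and let $Y\subseteq S_K(\cM)$ be finite.
\begin{enumerate}
\item Let $\delta>0$. For every sufficiently large admissible $L$, there is an $L$-refinement such that each $b\in Y$ is within $\delta$ of $\widetilde\cQ\cap S_K(\cM)$ in $\|\cdot\|^\#_\psi$.
\item If $h=1$ and $Y\subseteq\cM_\psi$, then there is a refinement with $\tilde h=1$ and $Y\subseteq\widetilde\cQ$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $Y=Y^*$. Represent each $b\in Y$ by elements $b_i\in S_K$. On $Q_i\otimes R_{\lambda_i}$, consider the flow
\[
\gamma_{i,t}=\id\otimes\sigma_t^{\varphi_{\lambda_i}}=\Ad(h_i^{-it})\circ\sigma_t^{\psi_i}.
\]
By \eqref{lipschitz}, $\|\gamma_{i,t}(b_i)-b_i\|_{\psi_i}\le C|t|$, where $C=2K(1+\sup_i\|\log h_i\|)$. Hence $\nu_{b_i}$ has second moment at most $C^2$. Its total mass is at most $K^2$, so
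\[
\int\min\{1,|\omega|/L\}\,d\nu_{b_i}(\omega)\le CK/L.
\]
Apply Lemma \ref{localize} for each $i$, with $A=(Q_i,\tau(h_i\,\cdot\,))$ and $\eta=\eta_i$. The expectation of $b$ onto $\widetilde\cQ$ is then within $(CK/L)^{1/2}$ of $b$, and it lies in $S_K$. This proves (1).

For (2), the moment bound shows that the measures $\nu_{b_i}$ are tight, so they converge weakly along $\cU$. The Fourier transform of the limit is $t\mapsto\psi(b^*h^{-it}\sigma_t^\psi(b)h^{it})$, which is constant. So the limit is concentrated at $0$, and the numbers
\[
J_i=\max_{b\in Y}\int\min\{1,|\omega|\}\,d\nu_{b_i}(\omega)
\]
tend to $0$ along $\cU$. Apply Lemma \ref{localize} with $L_i=\min\{1,\sqrt{J_i}+\eta_i\}$. The integrals there are at most $J_i/L_i$, which tends to $0$, so $Y\subseteq\widetilde\cQ$. Since $\|\log k_{\mu_i,L_i}\|\le L_i\to0$, we have $\tilde h=1$.
\end{proof}

\subsection{Elementary equivalence}

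\begin{prop}\label{backforth}
Let $\cM$ and $\cM'$ be built as in Subsection \ref{charts} from $(P_i,\lambda_i)$ and $(P_i',\lambda_i')$. If $\prod_\cU P_i\equiv\prod_\cU P_i'$ and $\lim_\cU\lambda_i=\lim_\cU\lambda_i'$, then $\cM\equiv\cM'$ as W$^*$-probability spaces.
\end{prop}

\begin{proof}
Let $\lambda$ be the common limit. For finite tuples $a$ from $\cM$ and $a'$ from $\cM'$, write $a\sim a'$ if there are charts $(\cQ,h)$ and $(\cQ',h')$ containing them such that $(a,h)$ in $\cQ$ and $(a',h')$ in $\cQ'$ have the same tracial type. The initial charts show that the empty tuples are related. It thus suffices to prove, by induction on the formula $\theta$, that
\[
a\sim a'\implies\theta^{\cM}(a)=\theta^{\cM'}(a').
\]

Suppose that $a\sim a'$. The algebra $W^*(a,h)$ is invariant under $\Ad h^{it}$. With the state $\tau(h\,\cdot\,)$, it is therefore a substructure of $\cM$. It is isomorphic to the corresponding substructure of $\cM'$ by a map sending $a$ to $a'$. So $a$ and $a'$ lie in the same sorts and give the same values to quantifier-free formulae. Connectives present no difficulty.

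Now let $\theta(x)=\inf_{y\in S_K}\theta_0(x,y)$. Fix $b\in S_K(\cM)$ and $\delta>0$. By Lemma \ref{refine}(1), some $L$-refinement $(\widetilde\cQ,\tilde h)$ of $(\cQ,h)$ contains an element $\tilde b\in S_K$ within $\delta$ of $b$. Take any $L$-refinement $(\widetilde\cQ',\tilde h')$ of $(\cQ',h')$. Since $\tilde h=h\otimes k_{\lambda,L}$ and $\tilde h'=h'\otimes k_{\lambda,L}$, Lemma \ref{mcduff}(2) shows that $(a,\tilde h)$ and $(a',\tilde h')$ have the same tracial type.

As $\widetilde\cQ'$ is $\aleph_1$-saturated, it contains $b'$ such that $(a,\tilde b,\tilde h)$ and $(a',b',\tilde h')$ have the same tracial type. Then $(a,\tilde b)\sim(a',b')$. In particular $b'\in S_K(\cM')$, and by induction
\[
\theta^{\cM'}(a')\le\theta_0^{\cM'}(a',b')=\theta_0^{\cM}(a,\tilde b).
\]
Let $\delta\to0$, using the uniform continuity of $\theta_0$, and take the infimum over $b$. We get $\theta^{\cM'}(a')\le\theta^{\cM}(a)$. The reverse inequality follows by symmetry, and suprema reduce to infima.
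\end{proof}

The next proposition recovers the tracial theory. It is not immediate when $\lambda=1$, since the centralizer of the ultraproduct may then be larger than the ultraproduct of the centralizers.

\begin{prop}\label{centralizer}
In the setting of Subsection \ref{charts}, $\prod_\cU P_i\subseteq\cM_\psi$ is an elementary inclusion of tracial von Neumann algebras.
\end{prop}

\begin{proof}
If $(\cQ,1)$ is a chart, then $\cQ\subseteq\cM_\psi$. We show by induction on the tracial formula $\theta$ that $\theta^\cQ(a)=\theta^{\cM_\psi}(a)$ for all such charts and all tuples $a$ from $\cQ$. Only the case $\theta(x)=\inf_y\theta_0(x,y)$ needs attention. There the inductive hypothesis gives $\theta^\cQ(a)\ge\theta^{\cM_\psi}(a)$.

Let $b\in\cM_\psi$ belong to the sort of $y$. By Lemma \ref{refine}(2), it lies in a refinement $(\widetilde\cQ,1)$. By Lemma \ref{mcduff}(1) and the inductive hypothesis,
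\[
\theta^\cQ(a)=\theta^{\widetilde\cQ}(a)\le\theta_0^{\widetilde\cQ}(a,b)=\theta_0^{\cM_\psi}(a,b).
\]
Taking the infimum over $b$ completes the induction.
\end{proof}

\begin{thm}\label{homeo}
The assignment $(\Th(P),\lambda)\mapsto\Th(P\otimes R_\lambda)$, for $P$ a separable McDuff II$_1$ factor, is a well-defined homeomorphism from $\mathfrak M\times[0,1]$ onto a closed set of complete theories of W$^*$-probability spaces. All models of these theories are selfless.
\end{thm}

\begin{proof}
Proposition \ref{backforth}, applied to constant families, shows that the map is well defined. Suppose that $\Th(P_n)\to\Th(P)$ and $\lambda_n\to\lambda$. For every nonprincipal ultrafilter $\cU$ on $\N$, the same proposition gives $\prod_\cU(P_n\otimes R_{\lambda_n})\equiv(P\otimes R_\lambda)^\cU$. So the map is continuous.

Suppose that $P\otimes R_\lambda\equiv P'\otimes R_{\lambda'}$. By the Keisler--Shelah theorem, these spaces have isomorphic ultrapowers, and we may take the ultrafilter to be countably incomplete. The kernel of the modular flow is unchanged by passing to an ultrapower, and it determines the parameter. Hence $\lambda=\lambda'$. The centralizers of the two ultrapowers are isomorphic, so $P\equiv P'$ by Proposition \ref{centralizer}. The map is thus a continuous injection from a compact space to a Hausdorff space.

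Finally, the centralizer of $\tau\otimes\varphi_\lambda$ has trivial relative commutant in $P\otimes R_\lambda$, as this property holds for Powers states and passes to tensor products. So $P\otimes R_\lambda$ is selfless by Fact \ref{selfless}. By Theorem \ref{oneaxiom}(1), so is every model of its theory.
\end{proof}

\begin{cor}
There are continuum many theories of separable III$_1$ factors that absorb $R_1$ and are pseudo-periodic.
\end{cor}

\begin{proof}
The space $\mathfrak M$ has cardinality continuum by \cite{BCI}. Apply the injectivity in Theorem \ref{homeo} at $\lambda=1$, and the continuity as $\lambda\to1$.
\end{proof}

\section{Existentially closed spaces}\label{ecsection}

Throughout this section, $\cU$ is a nonprincipal ultrafilter on $\N$.

\subsection{Splitting off $R_\lambda$}

A flow $\alpha$ on a separable von Neumann algebra $N$ has the \textbf{Rohlin property} provided that, for every $p\in\mathbb R$, there are unitaries $v_n\in N$ satisfying two conditions. First, $\|v_n\chi-\chi v_n\|\to0$ for all $\chi\in N_*$. Second, $\alpha_t(v_n)-e^{ipt}v_n\to0$ $*$-strongly, uniformly for $t$ in compact sets. We use the following theorem of Masuda and Tomatsu \cite[Theorem 5.14]{MT}.

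\begin{fact}\label{MT}
Let $\alpha$ and $\beta$ be Rohlin flows on a separable von Neumann algebra. If $\alpha_t\beta_{-t}$ is approximately inner for every $t$, then $\alpha$ and $\beta$ are cocycle conjugate. In particular, their crossed products are isomorphic.
\end{fact}

\begin{lem}\label{rohlin}
If $(M,\varphi)$ is a separable factor with $M\cong M\otimes R_1$, then the flow $\sigma^\varphi\otimes\id$ on $M\otimes R_1$ has the Rohlin property.
\end{lem}

\begin{proof}
Fix $p\ne0$ and put $\mu=e^{-|p|}$. Consider the flow $\gamma=\sigma^{\varphi_\mu}\otimes\id$ on the centralizer of $(R_\mu\otimes R_\mu,\varphi_\mu\otimes\varphi_\mu)$. Its fixed point algebra is the II$_1$ factor $Z=(R_\mu)_{\varphi_\mu}\otimes(R_\mu)_{\varphi_\mu}$. Either $e_{12}\otimes e_{21}$ or its adjoint is a partial isometry $w$ in this centralizer with $\gamma_t(w)=e^{ipt}w$. After cutting $w$ down by a projection of $Z$, we may assume that $w^*w,ww^*\in Z$ have trace $1/d$ for some integer $d$. For suitable partial isometries $a_j,b_j\in Z$, the sum $v=\sum_{j=1}^da_jwb_j$ is then a unitary in the centralizer with $\gamma_t(v)=e^{ipt}v$.

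Both $M$ and $R_1$ absorb $R_\mu\cong R_\mu^{\otimes\N}$. By Connes' cocycle theorem, $\sigma^\varphi\otimes\id$ is therefore cocycle conjugate to a flow having $(\sigma^{\varphi_\mu}\otimes\id)^{\otimes\N}$ as a tensor factor. For that flow, the copies $v_n$ of $v$ in the successive factors satisfy both conditions. They also asymptotically commute with the values of any continuous unitary cocycle, uniformly on compact sets. So they serve for the original flow as well.
\end{proof}

The proof of the next proposition is modeled on the last step in Connes' approach to the uniqueness of the injective III$_1$ factor \cite{Co85}; compare the treatment of injective factors in \cite{MT}. The isomorphisms in it are isomorphisms of von Neumann algebras.

\begin{prop}\label{split}
Let $\lambda\in(0,1]$ and let $(M,\varphi)$ be a separable $\lambda$-periodic factor. The following are equivalent:
\begin{enumerate}
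\item $M\cong P\otimes R_\lambda$ for some McDuff II$_1$ factor $P$.
\item $M\cong M\otimes R_\lambda$, and $\sigma_t^\varphi$ is approximately inner for every $t$.
\end{enumerate}
In this case, $P$ is unique up to isomorphism.
\end{prop}

\begin{proof}
The modular automorphisms of an infinite tensor product of matrix algebras are approximately inner, and this property does not depend on the state. So (1) implies (2).

Assume (2) with $\lambda=1$. On $M\otimes R_1\otimes R_1$, consider the flows
\[
\alpha=\sigma^\varphi\otimes\id\otimes\id,\qquad\beta=\id\otimes\sigma^{\varphi_1}\otimes\id.
\]
Both consist of approximately inner automorphisms, and both have the Rohlin property by Lemma \ref{rohlin}. Write $c(\cdot)$ for the continuous core. Fact \ref{MT} gives
\[
c(M)\otimes R_1\otimes R_1\cong M\otimes c(R_1)\otimes R_1.
\]
Since $c(R_1)$ is the hyperfinite II$_\infty$ factor, the right side is isomorphic to $M$. Since $M$ is of type III$_1$, we have $c(M)\cong P_0\otimes B(\ell^2)$ for some II$_1$ factor $P_0$. So (1) holds with $P=P_0\otimes R$.

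Assume (2) with $\lambda<1$, and put $T=2\pi/|\log\lambda|$. The previous case gives $M\otimes R_1\cong P\otimes R_1$. Take the crossed product of each side by its modular automorphism at time $T$. Up to isomorphism, the result does not depend on the state. Using product states, we get $M\otimes N\cong P\otimes N$, where $N=R_1\rtimes_{\sigma_T^{\varphi_1}}\Z$. The algebra $N$ is an injective III$_\lambda$ factor \cite{Co85}, so $N\cong R_\lambda$. This gives (1).

In all cases, $c(M\otimes R_1)\cong P\otimes B(\ell^2)$. Every nonzero finite corner of this factor is isomorphic to $P$, because $P$ is McDuff. This proves uniqueness.
\end{proof}

\subsection{Classification of the existentially closed spaces}

For $\cC=\cC_1$, the properties verified in the following proof are due to Goldbring and Houdayer \cite[Subsection 3.2]{GH}.

\begin{lem}\label{ecsplit}
Let $\lambda\in(0,1]$ and let $\cC\subseteq\cC_\lambda$ be closed under substructures, ultraproducts, and tensor products with $\lambda$-periodic matrix algebras. Suppose that every member of $\cC$ embeds into a factor belonging to $\cC$. If $(M,\varphi)$ is a separable e.c.\ member of $\cC$, then $M\cong P\otimes R_\lambda$ for some McDuff II$_1$ factor $P$.
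\end{lem}

\begin{proof}
Some factor lies between $M$ and an ultrapower of $M$, and the center of $M$ is central in that ultrapower. So $M$ is a factor. We verify condition (2) of Proposition \ref{split}.

Let $\mu=\lambda$ if $\lambda<1$, and let $\mu\in(0,1)$ be arbitrary otherwise. Then $M\otimes(M_2,\omega_\mu)$ embeds into $M^\cU$ over $M$. Hence $M'\cap M^\cU$ contains a nonzero $x$ with $\sigma_t^{\varphi^\cU}(x)=\mu^{it}x$. This is impossible if every $\sigma_t^\varphi$ is inner, so $M$ is of type III. For a separable type III factor, the existence of such an $x$ is equivalent to $M\cong M\otimes R_\mu$, by Golodets' criterion \cite[Theorem 4.32]{AH}. When $\lambda=1$, use two values of $\mu$ whose logarithms have irrational ratio. In either case we obtain $M\cong M\otimes R_\lambda$.

Fix $t\in\mathbb R$. The embeddings
\[
(M,\varphi)\to(M\otimes M_n,\varphi\otimes\operatorname{tr}),\qquad x\mapsto\sum_{j=0}^{n-1}\sigma^\varphi_{jt}(x)\otimes e_{jj},
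\]
define an embedding $\iota$ of $M$ into $\prod_\cU(M\otimes M_n)\in\cC$. The cyclic shift matrices define a unitary $s$ in the centralizer. We have $s\iota(x)s^*=\iota(\sigma_t^\varphi(x))$, since at stage $n$ the two sides differ in just one diagonal entry. As $M$ is e.c., there is a unitary $u$ in the centralizer of $M^\cU$ with $uxu^*=\sigma_t^\varphi(x)$ for all $x\in M$. Represent it by unitaries $u_n$. Along $\cU$, we have $\|u_n\varphi-\varphi u_n\|\to0$ and $u_nxu_n^*\to\sigma_t^\varphi(x)$ $*$-strongly. The functionals $x\varphi$ are dense in $M_*$, so $\sigma_t^\varphi$ is approximately inner.
\end{proof}

The lemma applies to $\cC_\lambda$ itself, because $N*R$ is a $\lambda$-periodic factor for every $N\in\cC_\lambda$ \cite[Theorem 3.4]{Ue}.

\begin{lem}\label{over}
Let $\lambda\in(0,1]$ and let $P$ be a separable e.c.\ II$_1$ factor. If $(P,\tau)\subseteq(N,\chi)$ with $N$ separable and $\lambda$-periodic, then $N$ embeds into $(P\otimes R_\lambda)^\cU$ over $P$.
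\end{lem}

\begin{proof}
After enlarging $N$, we may assume that it is e.c.\ in $\cC_\lambda$. By Lemma \ref{ecsplit}, together with Lemma \ref{periodic}(1) or Fact \ref{basic}(4), we can identify $(N,\chi)^\cU$ with $(\cM,\psi)=(P'\otimes R_\lambda)^\cU$ for some separable McDuff factor $P'$.

Fix a finite tuple $a$ from $P$, a finite tuple $b$ from $S_K(N)$, and $\delta>0$. As $a$ lies in $\cM_\psi$, Lemma \ref{refine}(2) gives a chart $(\cQ,1)$ containing it. By Lemma \ref{refine}(1), some $L$-refinement $(\widetilde\cQ,k)$ of this chart contains a tuple $\tilde b$ from $S_K$ within $\delta$ of $b$. Here $k=1\otimes k_{\lambda,L}$.

The tracial algebra $W^*(a,k)=W^*(a)\otimes W^*(k_{\lambda,L})$ is a common subalgebra of $W^*(a,k,\tilde b)$ and $P\otimes R$. Form their tracial amalgamated free product. Since $P\otimes R\cong P$ is e.c., we obtain a trace-preserving embedding of $W^*(a,k,\tilde b)$ into $(P\otimes R)^\cU$ which fixes $a$ and $k$. Give both sides the state with density $k$. The map becomes an embedding of W$^*$-probability spaces into
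\[
\bigl((P\otimes R)^\cU,\tau(k\,\cdot\,)\bigr)=\prod_\cU\bigl(P\otimes B(\mu_i,L)\bigr)\subseteq(P\otimes R_\lambda)^\cU.
\]
Here the $B(\mu_i,L)$ are the tensor factors of $R_\lambda$ used in the refinement.

Thus the quantifier-free type of $\tilde b$ over $a$ is realized in $(P\otimes R_\lambda)^\cU$. Since $a$, $b$ and $\delta$ were arbitrary, the lemma follows from $\aleph_1$-saturation.
\end{proof}

\begin{thm}\label{ec}
Let $\lambda\in[0,1]$ and let $(M,\varphi)\in\cC_\lambda$ be separable. Then $(M,\varphi)$ is e.c.\ in $\cC_\lambda$ if and only if $M\cong P\otimes R_\lambda$ for some e.c.\ II$_1$ factor $P$. The factor $P$ is unique up to isomorphism.
\end{thm}

\begin{proof}
For $\lambda=0$, this says only that e.c.\ tracial algebras are McDuff II$_1$ factors. Let $\lambda>0$. By Lemma \ref{ecsplit}, either condition implies that $M\cong P\otimes R_\lambda$ with $P$ McDuff, and Proposition \ref{split} gives uniqueness. We may assume that $\varphi=\tau\otimes\varphi_\lambda$. For $\lambda<1$ this is Lemma \ref{periodic}(1), while being e.c.\ in $\cC_1$ does not depend on the state \cite[Subsection 3.1]{GH}. It remains to show that $P\otimes R_\lambda$ is e.c.\ exactly when $P$ is. In both directions it suffices to test separable extensions.

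Suppose that $P\otimes R_\lambda$ is e.c., and let $P\subseteq P'$ be a separable tracial extension. Then $P'\otimes R_\lambda$ embeds into $(P\otimes R_\lambda)^\cU$ over $P$. The image of $P'$ lies in the centralizer, in which $P$ is an elementary substructure by Proposition \ref{centralizer}. So $P\subseteq P'$ is existential.

Suppose that $P$ is e.c., and let $P\otimes R_\lambda\subseteq N$ with $N\in\cC_\lambda$ separable. Write $R_\lambda=F\otimes F^c$, where $F$ is the product of finitely many of its defining $2\times2$ matrix factors. Then $F^c\cong R_\lambda$ as W$^*$-probability spaces. As $F$ is a matrix algebra with a state-preserving expectation, $N=F\otimes N_0$ with a product state, where $N_0=F'\cap N\supseteq P$.

By Lemma \ref{over}, $N_0$ embeds into $(P\otimes F^c)^\cU$ over $P$. Tensoring with $F$, we embed $N$ into $(P\otimes R_\lambda)^\cU$ over $P\otimes F$. So existential formulae with parameters in $P\otimes F$ have the same value in $N$ as in $P\otimes R_\lambda$. As $F$ varies, these parameters are dense in each sort by Fact \ref{basic}(2). Hence $P\otimes R_\lambda\subseteq N$ is existential.
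\end{proof}

\subsection{The Lefschetz principle}

\begin{cor}\label{lefschetz}\leavevmode
\begin{enumerate}
\item For every sentence $\theta$, the function
\[
\lambda\mapsto\sup\{\theta^{(M,\varphi)}:(M,\varphi)\text{ is e.c.\ in }\cC_\lambda\}
\]
is continuous on $[0,1]$.
\item Let $(M,\varphi)$ be e.c.\ in $\cC_\lambda$ and let $\lambda_n\to\lambda$. There are e.c.\ members $(M_n,\chi_n)$ of $\cC_{\lambda_n}$ with $(M,\varphi)\equiv\prod_\cU(M_n,\chi_n)$.
\end{enumerate}
In particular, every e.c.\ III$_1$ factor, separable or not, is pseudo-periodic.
\end{cor}

\begin{proof}
Separable elementary substructures of e.c.\ spaces are e.c. By Theorem \ref{ec}, the theories of the e.c.\ members of $\cC_\lambda$ are therefore the $\Th(P\otimes R_\lambda)$, where $P$ runs through the separable e.c.\ II$_1$ factors. By Theorem \ref{homeo} and compactness, the functions $\lambda\mapsto\theta^{P\otimes R_\lambda}$ are equicontinuous as $P$ varies. This gives (1). For (2), choose such a $P$ with $(M,\varphi)\equiv P\otimes R_\lambda$ and put $M_n=P\otimes R_{\lambda_n}$. For the last assertion, take $\lambda=1$ and $0<\lambda_n<1$.
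\end{proof}

For $\exists\forall$-sentences, existential closedness can be dropped.

\begin{cor}\label{EA}
Let $\theta=\inf_x\sup_y\theta_0(x,y)$, where $x,y$ are finite tuples and $\theta_0$ is quantifier-free. For $\lambda\in(0,1]$, let $s(\lambda)$ be the supremum of $\theta$ over all $\lambda$-periodic III$_\lambda$ factors. Then $s(1)=\lim_{\lambda\to1}s(\lambda)$.
\end{cor}

\begin{proof}
Fact \ref{basic}(5) and \L o\'s' theorem give $\limsup_{\lambda\to1}s(\lambda)\le s(1)$.

Let $M$ be a III$_1$ factor, and let $\cC$ be the class of spaces that embed into an ultrapower of $M$. This class satisfies the hypotheses of Lemma \ref{ecsplit} with $\lambda=1$. Indeed, ultrapowers of $M$ are factors, and closure under tensor products with matrix algebras follows from $M\otimes M_n\cong M$ and Fact \ref{basic}(4).

Choose a separable e.c.\ member $N$ of $\cC$. Then $N\cong P\otimes R_1$ for some McDuff factor $P$, and $N$ embeds existentially into an ultrapower of $M$. By Theorem \ref{homeo},
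\[
\theta^M\le\theta^N=\lim_{\lambda\to1}\theta^{P\otimes R_\lambda}\le\liminf_{\lambda\to1}s(\lambda).
\]
Take the supremum over $M$.
\end{proof}

\end{document}
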